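\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cc}{\mathbf c}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\SFr}{\operatorname{SFr}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\U}{\mathrm U}
\newcommand{\tM}{\tilde M}
\newcommand{\tJ}{\tilde J}
\newcommand{\tom}{\tilde\omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Symplectic balls in fake projective planes]{The space of symplectic balls in fake projective planes and other aspherical $4$-manifolds}
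\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weak homotopy type of the space of symplectic embeddings of the ball $B^4(c)$ into a fake projective plane, for every symplectic form and every capacity $c$. Whenever the volume allows an embedding, this space is equivalent to the bundle of symplectic frames. Thus there is no critical capacity of the kind found by Lalonde and Pinsonnault on $S^2\times S^2$. The same holds for infinitely many torus bundles over the torus and for a properly elliptic surface, with suitable forms, and it extends to any number of balls whose capacities add up to less than the Gromov width. We deduce that the symplectomorphism group of a one-point blow-up of a fake projective plane, of any size, is weakly equivalent to the stabilizer of a point. For arbitrary packings of a $4$-manifold with $b^+=1$ we compute the homotopy groups in a range set by the least genus of a surface of nonzero area. The proofs use positive currents in place of inflation, and topological genus bounds, in particular Toledo's rigidity theorem, in place of a classification of curves.
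\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A fake projective plane is a compact complex surface, other than $\CP^2$, with the Betti numbers of $\CP^2$. There are one hundred of them, and all are quotients of the complex hyperbolic plane \cite{PY,CS}. They have $b^+=1$, so it is known which symplectic balls they contain, and that any two balls of the same size are isotopic \cite{Bi,LL,MD}. This paper is about the higher homotopy groups of the space of such balls.

Let $(M,\om)$ be a closed connected symplectic $4$-manifold with canonical class $K$, and put
\[
w=\Big(\int_M\om^2\Big)^{1/2}.
\]
Let $B(c)=\{\pi|z|^2\le c\}\subset\C^2$. For $\cc=(c_1,\dots,c_n)$, let $\Emb_\om(\cc,M)$ be the space of symplectic embeddings of $B(c_1)\sqcup\dots\sqcup B(c_n)$ in $M$, with the $C^\infty$-topology. It is empty unless $\sum c_i^2<w^2$. Let $\SFr_n(M)$ be the space of $n$-tuples of distinct points of $M$, each carrying a symplectic frame. Taking $1$-jets at the centers gives a map
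\begin{equation}\label{eq:j}
j:\Emb_\om(\cc,M)\longrightarrow\SFr_n(M),
\end{equation}
and the basic problem is to decide how far $j$ is from being a homotopy equivalence.

Lalonde and Pinsonnault \cite{LP} treated one ball in $S^2\times S^2$ with areas $\mu\in[1,2]$ and $1$. They found that $j$ is always an equivalence if $\mu=1$, while for $1<\mu<2$ it ceases to be one at the \emph{critical capacity} $\mu-1$. Other rational ruled surfaces were treated in \cite{Pi,ALP}, and packings of $\CP^2$ in \cite{Pi,AKP1,AKP2}. In particular Anjos, K\k{e}dra and Pinsonnault \cite{AKP2} recently proved that $j$ is an equivalence for $\CP^2$ when $\sum c_i<w$. All these computations take place on rational surfaces, and depend on a detailed knowledge of their holomorphic spheres. We obtain a complete answer, for all sizes of the ball, on manifolds that contain no such spheres.

\begin{theorem}\label{thm:fake}
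Let $(M,\om)$ be a closed symplectic $4$-manifold that is homotopy equivalent to a fake projective plane. Then
\[
j:\Emb_\om(c,M)\longrightarrow\SFr_1(M)
\]
is a weak homotopy equivalence for every $c<w$, that is, whenever the volume allows an embedding. More generally, \eqref{eq:j} is a weak homotopy equivalence for every $n$ and all capacities with $c_1+\dots+c_n<w$.
\end{theorem}

The form $\om$ is not assumed to be K\"ahler. The phenomenon is not limited to finitely many homotopy types, nor to Kodaira dimension two.

\begin{theorem}\label{thm:others}
The conclusions of Theorem~\ref{thm:fake} also hold for
\begin{enumerate}
\item infinitely many symplectic $T^2$-bundles over $T^2$, with pairwise non-isomorphic fundamental groups;
\item a minimal elliptic surface of Kodaira dimension one, with a K\"ahler form.
\end{enumerate}
\end{theorem}

These manifolds and forms are described in Sections~\ref{ss:bundles} and~\ref{ss:elliptic}.

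Here is the idea of the proof. A family of frames can be thickened to a family of balls provided that, for every tamed almost complex structure $J$, no $J$-curve has too high a multiplicity at a point compared with its area. Normalize a fake projective plane by $w=1$. If a curve of area $d$ has a point of multiplicity at least $d+1$, the adjunction formula bounds its genus above by $d+1$. Toledo's inequality \cite{To} bounds it below by the same number. Equality would produce a totally geodesic curve, and fake projective planes have none.

For algebraic curves this calculation is due to Di Cerbo \cite{DC}, who used it to find the Seshadri constants of fake projective planes. The lower bound depends only on the homotopy class of the curve, so it holds for all $J$, however degenerate. This is what allows us to handle families of every dimension.

The theorems persist at the limiting capacity $w$, where the ball has full volume.

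\begin{cor}\label{cor:open}
Let $M$ be as in Theorem~\ref{thm:fake} or~\ref{thm:others}. The space of symplectic embeddings of the open ball $\operatorname{int}B(w)$ in $M$, with the $C^\infty_{\rm loc}$-topology, is weakly equivalent to $\SFr_1(M)$. Moreover one can assign continuously to each symplectic frame an embedding of $\operatorname{int}B(w)$ with that $1$-jet. The image of each embedding has full measure.
\end{cor}

\begin{proof}
Let $c^{(1)}<c^{(2)}<\cdots$ tend to $w$. The space in question is the limit of the tower
\[
\cdots\to\Emb_\om(c^{(2)},M)\to\Emb_\om(c^{(1)},M)\to\SFr_1(M).
\]
Each map is a Serre fibration, by extension of Hamiltonian isotopies, and a weak equivalence, by the theorems. So the map from the limit to $\SFr_1(M)$ has both properties too. Its target is a manifold, so it has a section.
\end{proof}

Next let $\tM_c$ be the blow-up of $M$ along a ball of capacity $c$, and let $\Im\Emb_\om(c,M)$ be the space of unparametrized balls. Suppose that $\Emb_\om(c,M)$ is nonempty and connected, and that the exceptional sphere $E$ does not degenerate for any tamed almost complex structure. Then by \cite[Theorem 2.5]{LP} there is a homotopy fibration
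\begin{equation}\label{eq:LP}
\Symp(\tM_c)\longrightarrow\Symp(M)\longrightarrow\Im\Emb_\om(c,M).
\end{equation}
It leads to a four-dimensional Birman exact sequence, valid for blow-ups of all sizes.

\begin{cor}\label{cor:groups}
Let $M$ be as in Theorem~\ref{thm:fake}. For every $c<w$, the group $\Symp(\tM_c)$ is weakly equivalent to the stabilizer of a point in $\Symp(M)$. Hence $\pi_k\Symp(\tM_c)\cong\pi_k\Symp(M)$ for $k\ge1$, and there is an exact sequence
\[
1\to\pi_1(M)\to\pi_0\Symp(\tM_c)\to\pi_0\Symp(M)\to1 .
\]
\end{cor}

\begin{proof}
Since $\pi_2(M)=0$, every spherical class of $\tM_c$ is a multiple of $E$. So the class $E$ is preserved by symplectomorphisms and cannot degenerate, and \eqref{eq:LP} applies. By \cite[Lemma 2.1]{LP} and Theorem~\ref{thm:fake}, the $\Symp(M)$-equivariant maps
\[
\Im\Emb_\om(c,M)\longleftarrow\Emb_\om(c,M)/\U(2)\longrightarrow M
\]
are weak equivalences. This proves the first assertion. The evaluation map $\pi_1\Symp(M)\to\pi_1(M)$ has central image, and $\pi_1(M)$ has trivial center. As $M$ is aspherical, the rest follows from the long exact sequence.
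\end{proof}

In particular every class in $\pi_k\Symp(M)$ can be represented by maps that preserve a given ball of any capacity $c<w$. In the language of \cite{LP}, all the higher widths of $M$ equal its Gromov width.

For packings of larger total capacity we still obtain the homotopy groups in a range. Let $g_0$ be the least genus of a closed connected oriented surface that admits a map to $M$ of nonzero $\om$-area.

\begin{theorem}\label{thm:range}
Suppose that $b^+(M)=1$ and $g_0\ge1$. For all $n$ and all capacities with $\sum c_i^2<w^2$, the map \eqref{eq:j} is $(2g_0-1)$-connected. If $M$ is homotopy equivalent to a fake projective plane, it is $5$-connected.
\end{theorem}

The assumption $b^+=1$ is essential to the method. We prove nothing for $b^+>1$, not even that the space of balls is connected. Nor do we compute $\Symp(M)$ itself.

\section{A general framework for constructing families of balls}\label{se:frame}

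This section reduces the study of $j$ to a question about one almost complex structure at a time. It is a parametric form of the blow-down construction of McDuff and Polterovich \cite{MP}, and it needs no hypothesis on $b^+$.

Let $J_0$ and $\om_0$ be the standard structures on $\C^2$. On $\C^2\setminus\{0\}$ put
\[
t=\log(\pi|z|^2),\qquad \alpha=\tfrac12e^{-t}\sum(x_i\,dy_i-y_i\,dx_i).
\]
Then $\om_0=d(e^t\alpha)$, and $d\alpha$ is the pull-back of the Fubini--Study form of area $1$ on $\CP^1$. In particular $d\alpha$ extends smoothly to the blow-up of the origin. For a function $m(t)$, the form
\[
d(m\alpha)=m'\,dt\wedge\alpha+m\,d\alpha
\]
is K\"ahler wherever $m>0$ and $m'>0$.

Let $J$ be an almost complex structure tamed by $\om$, and let $\psi=(\psi_1,\dots,\psi_n)$ be disjoint $J$-holomorphic embeddings of a small ball $B(\eps)$. These charts need not be symplectic. They define a complex blow-up $\pi:(\tM,\tJ)\to(M,J)$ with exceptional curves $E_1,\dots,E_n$. Put
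\[
a_\cc=\pi^*[\om]-\sum c_i\PD(E_i).
\]

\begin{definition}
The pair $(J,\psi)$ is \emph{$\cc$-tame} if $\tJ$ is tamed by a closed form in the class $a_\cc$.
\end{definition}

Every pair is $(\delta,\dots,\delta)$-tame for small $\delta>0$. Indeed, one can add the form $\delta\,d(h(t)\alpha)$ to $\pi^*\om$ in each chart, where $h=1$ near $-\infty$ and $h=0$ near $\log\eps$.

\begin{lemma}\label{le:down}
Let $(J,\psi)$ be $\cc$-tame. For every sufficiently large $\la$ there is a closed form $\Om$ on $M$ that is cohomologous to $\om$, tames $J$, and satisfies
\begin{equation}\label{eq:normal}
\psi_i^*\Om=\la\om_0\quad\text{on }B(c_i/\la),\qquad i=1,\dots,n.
\end{equation}
Outside the sets $\psi_i(B(\eps/2))$ it can be taken independent of $\la$.
\end{lemma}

\begin{proof}
Taming is an open condition, so $\tJ$ is tamed by a form $\tom$ in a class $a_{\cc'}$ with all $c_i'>c_i$. We modify $\tom$ in each chart, and drop the index $i$. The blow-up of $B(\eps)$ retracts to $E$ by a holomorphic projection $q$, so there we can write
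\[
\tom=c'd\alpha+d\beta
\]
with $\beta$ smooth across $E$.

Measure vectors in the cylindrical metric defined by $dt\wedge\alpha+d\alpha$. Write $v=v'+v''$, where $v'$ is tangent to the complex line through the origin and $v''$ is orthogonal to it. A fiber coordinate for $q$ and its differential are both $O(e^{t/2})$. Hence
\[
\tom-q^*(\tom|_E)=O(e^{t/2}),\qquad |\beta(v)|\le C\big(|v''|+e^{t/2}|v'|\big).
\]
Both $\tom$ and $d\alpha$ are positive on $E$. So there is $b>0$ such that, for all $\theta\in[0,1]$,
\[
(c'd\alpha+\theta\,d\beta)(v,J_0v)\ge b|v''|^2-Ce^{t/2}|v|^2 .
\]

Choose a smooth nondecreasing function $k(t)$ that vanishes for $t\ge\log(\eps/2)$ and equals $-1-1/t$ near $-\infty$. Thus $-1<k\le0$. The form $k'dt\wedge\alpha$ is nonnegative on complex lines, and $k\,d\alpha$ is bounded with respect to a smooth metric on $\tM$. We can therefore fix $0<\delta<\min(c'-c,b/2)$ so small that $\tom+\delta\,d(k\alpha)$ tames $\tJ$ away from $E$.

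Given $\eta,T>0$, choose $\chi(t)\in[0,1]$ with $\chi=1$ for $t\ge-T$, $\chi=0$ near $-\infty$, and $|\chi'|\le\eta/|t|$. This is possible because $\int dt/|t|$ diverges. Put
\[
\Om_1=d\big((c'+\delta k)\alpha+\chi\beta\big).
\]
For $t\ge-T$ this is the taming form $\tom+\delta\,d(k\alpha)$. For $t\le-T$, with $T$ large and $\eta\le1$, the estimates above give
\[
\Om_1(v,J_0v)\ge\frac{\delta}{t^2}|v'|^2+\frac b2|v''|^2-\frac{C\eta}{|t|}|v'||v''|-Ce^{t/2}|v|^2,
\]
where $C$ is independent of $\eta$ and $T$. Take $C\eta\le\sqrt{\delta b/2}$. The third term is then at most half the sum of the first two. If $T$ is large, the last term is smaller than the other half for $v\neq0$. So $\Om_1$ tames $J$ on the complement of the centers.

There is $t_1$ such that $\Om_1=d(m\alpha)$ for $t\le t_1$, where $m=c'+\delta k>c$ and $m'>0$. If $\log(c/\la)<t_1$, replace $m$ on $(-\infty,t_1]$ by a function with positive derivative that equals $\la e^t$ for $t\le\log(c/\la)$ and equals $m$ near $t_1$. The resulting form $\Om$ is smooth on $M$, tames $J$ and satisfies \eqref{eq:normal}. It is cohomologous to $\om$ on the complement of finitely many points, and hence on $M$.
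\end{proof}

We now turn to families. Let $k\ge0$, and suppose given maps
\begin{equation}\label{eq:data}
\phi:\partial D^k\to\Emb_\om(\cc,M),\qquad f:D^k\to\SFr_n(M),\qquad f|_{\partial D^k}=j\circ\phi .
\end{equation}
The map $j$ is $N$-connected if and only if, for all such data with $k\le N$, the map $\phi$ extends to $\Phi:D^k\to\Emb_\om(\cc,M)$ with $j\circ\Phi$ homotopic to $f$ relative to $\partial D^k$.

As usual we may assume that the families are smooth, and that $\phi_s$ is defined, with $j(\phi_s)=f_s$, for $s$ in a collar of $\partial D^k$. We also extend the embeddings $\phi_{s,i}$ to disjoint symplectic embeddings of slightly larger balls $B(c_i^+)$. Write $p_{s,i}$ for the points of $f_s$, and $f_{s,i}:\C^2\to T_{p_{s,i}}M$ for its frames. Let $h(s)\in[0,1]$ be supported in the collar and equal to $1$ on a smaller closed collar $Q$. Using any Riemannian metric, put
\[
\psi_{s,i}(z)=\exp_{p_{s,i}}\Big((1-h(s))f_{s,i}(z)+h(s)\exp_{p_{s,i}}^{-1}\phi_{s,i}(z)\Big).
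\]
These maps have $1$-jets $f_s$, and they agree with $\phi_s$ for $s\in Q$. For small $\eps$ they are disjoint embeddings of $B(2\eps)$, and each $\psi_{s,i}^*\om$ tames $J_0$.

The bundle of $\om$-tame complex structures has contractible fibers. So there is a smooth family of $\om$-tame structures $J_s$ such that
\begin{itemize}
\item $\psi_{s,i}$ is $J_s$-holomorphic on $B(\eps)$ for all $s$;
\item $\phi_{s,i}$ is $J_s$-holomorphic on $B(c_i^+)$ for $s\in Q$.
\end{itemize}
We call such a family \emph{adapted} to the data \eqref{eq:data}. For $s\in Q$ the pair $(J_s,\psi_s)$ is $\cc$-tame. To see this, replace $\om_0$ on $B(c_i^+)$ by $d(m\alpha)$, where $m'>0$, $m=c_i+e^t$ near $-\infty$, and $m=e^t$ near the boundary.

\begin{prop}\label{pr:family}
Suppose that there is an adapted family for which $(J_s,\psi_s)$ is $\cc$-tame for every $s\in D^k$. Then $\phi$ extends to $\Phi:D^k\to\Emb_\om(\cc,M)$, with $j\circ\Phi$ homotopic to $f$ relative to $\partial D^k$.
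\end{prop}

\begin{proof}
Let $\mathcal S_s(\la)$ be the set of $1$-forms $\sigma$ such that $\om+d\sigma$ tames $J_s$ and satisfies \eqref{eq:normal} for $\psi_s$. This set is convex. We first find a smooth family $\sigma_s\in\mathcal S_s(\la)$, for one large $\la$.

Fix $s_0$, and let $\Om$ be given by Lemma~\ref{le:down} for $(J_{s_0},\psi_{s_0})$. For $s$ near $s_0$ choose a smooth family of diffeomorphisms $H_s$ of $M$, with $H_{s_0}=\mathrm{id}$ and $H_s\circ\psi_{s,i}=\psi_{s_0,i}$ on $B(\eps)$. The form $H_s^*\Om$ satisfies \eqref{eq:normal}. It tames $J_s$ in the charts, where $H_s$ is holomorphic. Outside the charts it does not depend on $\la$, so it tames $J_s$ there for all $s$ in a neighborhood of $s_0$ that is independent of $\la$. Choosing primitives of $H_s^*\Om-\om$ by Hodge theory, we get a section of $\mathcal S(\la)$ over this neighborhood for all large $\la$.

Over $Q$ there is an explicit section. Choose $m_i(t)$ with $m_i'>0$, equal to $\la e^t$ on $B(c_i/\la)$ and to $e^t$ near $\partial B(c_i^+)$. Let $\sigma_s$ be $(m_i-e^t)\alpha$ in the chart $\phi_{s,i}$, and zero elsewhere. By compactness and a partition of unity on $D^k$, we obtain for large $\la$ a global section $\sigma_s$ that is the explicit one on $\partial D^k$.

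The forms $\Om_{s,\tau}=\om+\tau\,d\sigma_s$, for $\tau\in[0,1]$, all tame $J_s$ and so are symplectic. Let $G_{s,\tau}$ be the inverse of the flow of the Moser vector field $Z_{s,\tau}$, defined by $\iota_Z\Om_{s,\tau}=-\sigma_s$. Then $G_{s,\tau}^*\om=\Om_{s,\tau}$. By \eqref{eq:normal}, the maps
\[
\Phi_{s,i}(z)=G_{s,1}\big(\psi_{s,i}(z/\sqrt\la)\big)
\]
are disjoint symplectic embeddings of the balls $B(c_i)$.

Let $s\in\partial D^k$. In the chart $\phi_{s,i}$ the Moser vector field is radial and $\U(2)$-invariant. Hence $G_{s,\tau}$ is the radial map that takes the level $e^t$ of $\pi|z|^2$ to the level $(1-\tau)e^t+\tau m_i(t)$. On $B(c_i/\la)$ it is multiplication by $\sqrt{1-\tau+\tau\la}$. Thus $\Phi_s=\phi_s$.

Finally, enlarge $\SFr_n(M)$ to the space $Y$ in which a frame $F:\C^2\to T_pM$ is only required to be such that $F^*\om$ tames $J_0$. The linear $2$-forms taming $J_0$ make up a convex set, so the inclusion $\SFr_n(M)\subset Y$ is a weak equivalence. The frames
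\[
(1-\tau+\tau\la)^{-1/2}\,d_0(G_{s,\tau}\circ\psi_{s,i})
\]
give a homotopy in $Y$ from $f$ to $j\circ\Phi$ that is constant on $\partial D^k$. So there is also such a homotopy in $\SFr_n(M)$.
\end{proof}

\section{The existence of taming forms when $b^+=1$}\label{se:tame}

By a \emph{$J$-curve} we mean the image of a simple $J$-holomorphic map from a closed connected Riemann surface. Its genus is the genus of the domain. We use freely the standard local facts \cite{MS}. A curve has finitely many singular points, and two distinct curves meet in a finite set. The area of a given curve in a ball of radius $r$ is $O(r^2)$.

To apply Proposition~\ref{pr:family} we need the following criterion of Nakai--Moishezon type.

\begin{prop}\label{pr:nakai}
Let $(X,\tau)$ be a closed connected symplectic $4$-manifold with $b^+=1$, and let $J$ be any almost complex structure tamed by $\tau$. Suppose that $a\in H^2(X;\R)$ satisfies $a^2>0$, $a\cdot[\tau]>0$, and $a\cdot\Sigma>0$ for every $J$-curve $\Sigma$. Then $a$ contains a closed form that tames $J$.
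\end{prop}

For blow-ups of $\CP^2$ at up to nine points, a criterion of this kind was proved by Zhang \cite{Zh}, using inflation along embedded curves. On our manifolds the available curves may be singular, so we give a proof with currents instead. It rests on Sullivan's duality \cite{Su} and on the decomposition of a current along curves. The decomposition is due to Siu \cite{Si} in the integrable case; see Elkhadhra \cite{El} for almost complex manifolds. We prove the version that we need.

Fix a $J$-invariant metric on $X$. Identify an oriented plane with its unit bivector. A \emph{positive current} is a functional on $2$-forms of the form $T(\gamma)=\int\gamma(\ell)\,d\mu(\ell)$, where $\mu$ is a finite measure on the bundle of complex lines of $X$. Its mass $\|T\|$ is the projection of $\mu$ to $X$. The current is \emph{closed} if it vanishes on exact forms, and it then has a class $[T]\in H_2(X;\R)$. The \emph{forward cone} is the set of classes $e$ with $e^2>0$ and $e\cdot[\tau]>0$. We use two known facts.

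\medskip\noindent
\textbf{Fact 1} (Sullivan \cite{Su}). A class $a$ contains a closed form taming $J$ if $a\cdot[T]>0$ for every nonzero closed positive current $T$.

\smallskip
This is the Hahn--Banach theorem, applied to the affine space of forms in the class $a$ and the open cone of forms that are positive on complex lines.

\medskip\noindent
\textbf{Fact 2} (Taubes \cite{Ta}, Li--Liu \cite{LL}; see also \cite{MD}). If $b^+=1$, every integral class $e$ in the forward cone has a positive multiple that is a sum of classes of $J$-curves. This holds for every $\tau$-tame $J$.

\smallskip
Indeed, for large $k$ one has $(ke)^2-K_X\cdot ke\ge b_1(X)$ and $(K_X-ke)\cdot[\tau]<0$. By the wall-crossing formula \cite[Lemma 3.3]{LL}, the Seiberg--Witten invariant of $ke$ in Taubes' chamber is then nonzero, and so is the corresponding Gromov invariant \cite[\S2.3]{LL}. Gromov compactness passes from generic $J$ to all $J$.

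\begin{lemma}\label{le:current}
Let $T$ be a closed positive current and $\Sigma$ a $J$-curve.
\begin{enumerate}
\item The measure $\|T\|$ has no atoms.
\item If $\|T\|(\Sigma)=0$, then $[T]\cdot\Sigma\ge0$.
\item The restriction $1_\Sigma T$ is a nonnegative constant multiple of the current of integration over $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take coordinates $x$ centered at a point $p$, with $J(p)=J_0$. Let $\la_0$ be the radial primitive of $\om_0$, and let $\chi$ be a cutoff function equal to $1$ near $0$. The exact forms $d(\chi(x/r)\la_0)$ are uniformly bounded and equal $\om_0$ at $p$. As $r\to0$ they tend to zero at every other point. Dominated convergence gives $\|T\|(\{p\})=0$.

(2) Choose a smooth family of diffeomorphisms $\Psi_\xi$ of $X$, for $\xi\in\R^N$, with $\Psi_0=\mathrm{id}$ and such that $\xi\mapsto\Psi_\xi(x)$ is a submersion at $0$ for every $x$. A composition of flows of vector fields spanning $TX$ will do. Let $\kappa$ be a smooth compactly supported probability density on $\R^N$ with $\kappa(0)>0$. For small $r$, average the currents of integration over the surfaces $\Psi_{r\xi}(\Sigma)$:
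\[
\eta_r=\int[\Psi_{r\xi}(\Sigma)]\,\kappa(\xi)\,d\xi .
\]
This is the push-forward of a smooth compactly supported form under a submersion. So $\eta_r$ is a smooth closed $2$-form, Poincar\'e dual to $\Sigma$.

Below, $C$ denotes positive constants independent of $r$. At almost every point $x$, for every oriented plane $\ell\subset T_xX$,
\[
\eta_r(\ell)=\int (P\wedge\ell)\,d\nu_x(P).
\]
Here $\Lambda^4T_xX$ is identified with $\R$, and $\nu_x$ is a positive measure on the tangent planes $P$ of the surfaces $\Psi_{r\xi}(\Sigma)$ through $x$. Its total mass $|\nu_x|$ is the density at $x$ of the averaged area measure.

Each point of $\Sigma$ is spread over a ball of radius $Cr$ with density at most $Cr^{-4}$. On a concentric ball of radius $r/C$ the density is at least $r^{-4}/C$. It follows that $|\nu_x|\le Cr^{-2}$ everywhere, and that $\nu_x=0$ outside the $Cr$-neighborhood of $\Sigma$. Near any fixed smooth point of $\Sigma$, we also have $|\nu_x|\ge r^{-2}/C$ on the $r/C$-neighborhood of $\Sigma$.

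The self-dual and anti-self-dual parts of a plane both have norm $1/\sqrt2$. Hence
\[
P\wedge\ell=\langle P^+,\ell^+\rangle-\langle P^-,\ell^-\rangle=\tfrac12|P-\ell|^2-|P^+-\ell^+|^2 .
\]
All complex lines at $x$ have the same self-dual part, and each of our planes $P$ is within $Cr$ of a complex line. So for every complex line $\ell$,
\begin{equation}\label{eq:eta}
\eta_r(\ell)\ge\tfrac12\int|P-\ell|^2\,d\nu_x(P)-C .
\end{equation}
By continuity $\eta_r(\ell)\ge-C$ at every point. Therefore
\[
[T]\cdot\Sigma=T(\eta_r)\ge-C\,\|T\|\big(\{x:\operatorname{dist}(x,\Sigma)\le Cr\}\big).
\]
Letting $r\to0$ proves (2).

(3) Near a smooth point of $\Sigma$ take coordinates $(y,u)\in\R^2\times\R^2$ in which $\Sigma=\{u=0\}$. Let $V$ be a relatively compact open part of this chart. Over $V$ the planes $P$ are within $Cr$ of $\ker du$, so that $\big|du|_\ell\big|\le C(|P-\ell|+r)$. By \eqref{eq:eta} and the lower bound on $|\nu_x|$,
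\[
\eta_r(\ell)\ge C^{-1}r^{-2}\big|du|_\ell\big|^2-C\qquad\text{over }V\cap\{|u|<r/C\}.
\]
Now $T(\eta_r)$ does not depend on $r$, and $\eta_r\ge-C$ on all complex lines. After rescaling $r$ we conclude that
\begin{equation}\label{eq:hardy}
\int_{V\cap\{|u|\le r\}}\big|du|_\ell\big|^2\,d\mu(\ell)\le Cr^2 .
\end{equation}
In particular $\mu$-almost every line over $V\cap\Sigma$ is tangent to $\Sigma$.

Let $\gamma$ be a $1$-form supported in $V$. Let $\chi_r=\chi(u/r)$, where $\chi$ is supported in the unit disc and equals $1$ near $0$. As $T$ is closed, \eqref{eq:hardy} and the Cauchy--Schwarz inequality give
\[
|T(\chi_r\,d\gamma)|=|T(d\chi_r\wedge\gamma)|\le C\,\|T\|\big(V\cap\{0<|u|\le r\}\big)^{1/2}\longrightarrow0 .
\]
Thus $(1_\Sigma T)(d\gamma)=0$. So on the smooth part of $\Sigma$, the restriction $1_\Sigma T$ is a closed current of top dimension. That part is connected, so the restriction is a constant multiple of the current of integration. The singular points carry no mass, by (1).
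\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:nakai}]
Let $T\ne0$ be a closed positive current. Distinct curves meet in sets of mass zero, so only countably many curves $\Sigma_i$ carry mass. By Lemma~\ref{le:current}(3),
\[
T=\sum x_i[\Sigma_i]+R,\qquad x_i>0,
\]
where the series converges in mass and $R$ is the restriction of $T$ to the complement of $\bigcup\Sigma_i$. The current $R$ is closed and positive, and it gives no mass to any curve.

By Lemma~\ref{le:current}(2) and Fact 2, the class $[R]$ is nonnegative on the forward cone. Since $b^+=1$, it lies in the closure of that cone. If $R\ne0$ then $R(\tau)>0$, so $[R]\neq0$, and hence $a\cdot[R]>0$. Also $a\cdot\Sigma_i>0$ for each $i$. Therefore $a\cdot[T]>0$, and Fact 1 applies.
\end{proof}

\section{The homotopy type of $\Emb_\om(\cc,M)$}\label{se:type}

\subsection{A topological criterion}

Let $(J,\psi)$ be as in Section~\ref{se:frame}, and let $\Sigma\subset\tM$ be a $\tJ$-curve of genus $g$, other than the $E_i$. Write its class as $A-\sum m_iE_i$ with $A\in H_2(M;\Z)$. Positivity of intersections gives $m_i\ge0$. The projection of $\Sigma$ to $M$ is a nonconstant $J$-holomorphic map in the class $A$, so $\om(A)>0$. The adjunction inequality in $\tM$ reads
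\[
2g-2\le A^2+K\cdot A-\sum m_i(m_i-1).
\]
Thus each $m=m_i$ satisfies
\begin{equation}\label{eq:adj}
m(m-1)\le A^2+K\cdot A+2-2g .
\end{equation}
This suggests the following condition, which makes no reference to $J$.

\medskip\noindent
\textbf{(H)} \emph{Suppose that a class $A$ with $\om(A)>0$ is represented by a continuous map from a closed connected oriented surface of genus $g$, and that an integer $m\ge1$ satisfies \eqref{eq:adj}. Then $mw\le\om(A)$.}

\begin{prop}\label{pr:H}
If $b^+(M)=1$ and {\rm(H)} holds, then \eqref{eq:j} is a weak homotopy equivalence whenever $\sum c_i<w$.
\end{prop}

\begin{proof}
By Proposition~\ref{pr:family} it suffices to show that every pair $(J,\psi)$ is $\cc$-tame. The structure $\tJ$ is tamed by a form $\tau$ in the class $a_{(\delta,\dots,\delta)}$, with $\delta$ small. We have $a_\cc^2=w^2-\sum c_i^2>0$, $a_\cc\cdot[\tau]>0$ and $a_\cc\cdot E_i=c_i>0$. For any other curve $\Sigma$, condition (H) gives
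\[
a_\cc\cdot\Sigma=\om(A)-\sum m_ic_i\ge\om(A)\Big(1-\frac1w\sum c_i\Big)>0 .
\]
Now apply Proposition~\ref{pr:nakai}.
\end{proof}

It remains to check (H) in each case. Homology is taken modulo torsion from now on.

\subsection{Proof of Theorem~\ref{thm:fake}}\label{ss:fake}

Rescale so that $w=1$. The intersection form of $M$ is unimodular of rank one, so $[\om]$ is an integral generator. Since $K^2=2\chi+3\sigma=9$, we have $K=\pm3[\om]$. For a class $A$ with $d=\om(A)>0$, it follows that $d\in\Z$, $A^2=d^2$ and $K\cdot A\le3d$.

\begin{lemma}\label{le:toledo}
If a map from a closed connected oriented surface of genus $g$ to $M$ has area $d>0$, then $g\ge d+2$.
\end{lemma}

\begin{proof}
Compose the map with a homotopy equivalence from $M$ to a fake projective plane $X=\mathbf H^2_\C/\Gamma$. The canonical class of $X$ is three times a generator, so it takes the value $\pm3d$ on the surface. Since $X$ is closed and negatively curved, spheres and tori in $X$ are null-homologous. Hence $g\ge2$.

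The induced representation of the surface group in $\Gamma\subset\mathrm{PU}(2,1)$ has Toledo invariant $\frac23(\pm3d)=\pm2d$. Toledo's theorem \cite{To} states that this invariant has absolute value at most $2g-2$, and that in case of equality the representation preserves a complex geodesic and acts on it as a cocompact Fuchsian group. Equality would thus give a closed immersed totally geodesic complex curve in $X$.

By the classification \cite{PY,CS}, the lattice $\Gamma$ is arithmetic of the second type, and the quotient by such a lattice contains no such curve; see \cite[p.~901]{MT} and \cite[Lemma 2.2]{DC}. So $2d<2g-2$.
\end{proof}

By the lemma, \eqref{eq:adj} implies
\[
m(m-1)\le d^2+3d-(2d+2)<(d+1)d .
\]
Hence $m\le d$, which is (H). Theorem~\ref{thm:fake} follows from Proposition~\ref{pr:H}. \qed

\subsection{Proof of Theorem~\ref{thm:others} for torus bundles}\label{ss:bundles}

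For an integer $q\ge1$ put
\[
L=\begin{pmatrix}1&2\\2q&4q+1\end{pmatrix},\qquad p=(\tfrac12,0).
\]
The matrix $L\in\mathrm{SL}_2(\Z)$ is hyperbolic and congruent to the identity modulo $2$. Let $\Gamma$ be the group of affine maps of $\R^2\times\R^2$ generated by the integer translations of the first factor and by
\[
\gamma_1(x,y_1,y_2)=(Lx+p,\,y_1+1,\,y_2),\qquad
\gamma_2(x,y_1,y_2)=(-x,\,y_1,\,y_2+1).
\]
The commutator of $\gamma_1$ and $\gamma_2$ is the translation of $x$ by $2p=(1,0)$. So $\Gamma$ is an extension of $\Z^2$ by $\Z^2$, and $M=\R^4/\Gamma$ is a $T^2$-bundle over $T^2$. We give it the form
\[
\om=2\,dx_1\wedge dx_2+dy_1\wedge dy_2,
\]
for which $w=2$.

The coinvariants of the fiber group are $\Z^2/2\Z^2$. Hence $b_1=2$, and $b_2=2$ because $\chi=0$. The fiber group is the kernel of $\Gamma\to H_1(\Gamma;\R)$, and $\Gamma$ acts on it through $\{\pm L^k\}$. So $\Gamma$ determines $|\operatorname{tr}L|=4q+2$, and different values of $q$ give non-isomorphic groups.

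Let $F$ be the fiber and $S$ the image of $\{0\}\times\R^2$. The orbit of $0\in\R^2/\Z^2$ is $\{0,p\}$, so $S$ is an embedded torus with $F\cdot S=2$. As $F^2=0$, we have $b^+=1$. The nonzero class $[dx_1\wedge dx_2]$ has square zero and vanishes on $S$, so $S^2=0$. Both tori are symplectic, so the adjunction formula gives $K\cdot F=K\cdot S=0$. Thus $K=0$ modulo torsion.

In the exact sequence $H_2(\Gamma)\to H_2(\Z^2)\to\Z^2/2\Z^2$ of the extension, the generator of $H_2(\Z^2)$ goes to the class of the commutator, which is nonzero. So every class in $M$ has even degree over the base, that is, even intersection with $F$. By unimodularity $F=2F_0$ for an integral class $F_0$. Then $F_0\cdot S=1$, so $F_0$ and $S$ form a basis, with $\om(F_0)=1$ and $\om(S)=2$. In particular $[\om]$ is integral.

\begin{lemma}\label{le:tori}
A class represented by a map $T^2\to M$ has square zero and even area.
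\end{lemma}

\begin{proof}
Let $\Lambda\subset\Gamma$ be the image of $\pi_1(T^2)$. Suppose first that $\Lambda$ acts on the $x$-plane by translations. Then $\Lambda\subset\Z^2\times\langle\gamma_2^2\rangle$. Up to homotopy the map factors through the $3$-torus $(\R^2/\Z^2)\times\{0\}\times(\R/2\Z)$, on which $\om=2\,dx_1\wedge dx_2$ has even periods. The class is orthogonal to $F$, so it has square zero.

Otherwise some element of $\Lambda$ has linear part $-I$, or $\pm L^k$ with $k\ne0$. It has a unique fixed point $x_0$ in the $x$-plane, and the whole abelian group $\Lambda$ must fix $x_0$. The map is then homotopic to one that lifts to $\{x_0\}\times\R^2$. So $dx_1\wedge dx_2$ vanishes on its class, which is therefore an integer multiple of $S$.
\end{proof}

Now let $A,g,m$ be as in (H), with $d=\om(A)$, and suppose that $2m\ge d+1$. Since $b^+=1$ and $[\om]^2=4$, we have $A^2\le d^2/4$. Then \eqref{eq:adj} gives
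\[
2g-2\le\frac{d^2}4-\frac{d^2-1}4=\frac14 .
\]
As $M$ is aspherical, $g=1$. By Lemma~\ref{le:tori}, $A^2=0$ and $d\ge2$, so $m\ge2$. But \eqref{eq:adj} now says $m(m-1)\le0$. This contradiction proves (H). \qed

\subsection{Proof of Theorem~\ref{thm:others} for the elliptic surface}\label{ss:elliptic}

Let $C_1$ be the curve of genus two given by $y^2=(x^2-1)(x^2-2)(x^2-3)$. The group $G=(\Z/2)^2$ acts on it by changing the signs of $x$ and $y$. Let $G$ act on an elliptic curve $C_2$ by the translations of order dividing two. The diagonal action is free, and
\[
M=(C_1\times C_2)/G
\]
is an aspherical elliptic surface of Kodaira dimension one. Since $C_1/G$ is rational, $b_1(M)=2$. Since $\chi=\sigma=0$, we get $b_2=2$ and $b^+=1$. Let $\om$ be induced by invariant area forms of total area $1$ on $C_1$ and $2$ on $C_2$. Then
\[
[\om]^2=1,\qquad K\cdot[\om]=1,\qquad K^2=0 .
\]

We claim that $[\om]$ is integral. The sum of the three Weierstrass points of $C_1$ with $x>0$ is linearly equivalent to the sum of the other three. Subtracting a canonical divisor gives a line bundle $\mathcal L_1$ of degree $1$ whose isomorphism class is $G$-invariant. Any line bundle $\mathcal L_2$ of degree $2$ on $C_2$ also has $G$-invariant isomorphism class.

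A bundle to which the action of $G$ lifts has a nonzero invariant meromorphic section, so its degree is an integer combination of cardinalities of orbits. These cardinalities are even on $C_1$, where stabilizers are cyclic, and equal to $4$ on $C_2$. So the action lifts to neither bundle. The obstruction to lifting lies in $H^2(G;\C^*)=\Z/2$ and is additive under tensor product. Hence it vanishes for $\mathcal L_1\boxtimes\mathcal L_2$. This bundle descends to $M$, with Chern class $[\om]$, and the claim follows.

The integral class $K-[\om]$ is orthogonal to $[\om]$ and has square $-1$. Let $A,g,m$ be as in (H), and put $d=\om(A)$ and $e=(K-[\om])\cdot A$. These are integers, and
\[
A^2+K\cdot A=d^2-e^2+d+e\le d(d+1).
\]
Suppose that $m\ge d+1$, so that $m\ge2$. Then \eqref{eq:adj} forces $g\le1$, and so $g=1$ by asphericity. A finite cover of the torus lifts to $C_1\times C_2$, where it has degree zero over $C_1$. Hence $K\cdot A=0$, that is, $e=-d$, and so $A^2=0$. Again \eqref{eq:adj} says $m(m-1)\le0$, a contradiction. This proves (H) and completes the proof of Theorem~\ref{thm:others}. \qed

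\section{The low homotopy groups of arbitrary packings}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Take data \eqref{eq:data} with $k\le2g_0-1$, and an adapted family $J_s$. It remains adapted under small perturbations that are supported outside the charts $\psi_{s,i}(B(\eps))$ and over $D^k\setminus Q$.

Every $\tJ_s$-curve other than the $E_i$ leaves the charts, because $\om$ is exact near them. So the usual transversality theorem for simple curves applies to these perturbations; see \cite{MS,Ta}. For a generic family, no $\tJ_s$ with $s\notin Q$ has a curve $\Sigma\neq E_1,\dots,E_n$ whose index
\[
\operatorname{ind}\Sigma=2g-2-2\tilde K\cdot\Sigma
\]
is less than $-k$. Here $g$ is the genus of $\Sigma$ and $\tilde K$ is the canonical class of $\tM$.

Suppose that $a_\cc\cdot\Sigma\le0$ for some $\tJ_s$-curve $\Sigma$ with $s\notin Q$. Then $\Sigma$ is not one of the $E_i$. Its projection to $M$ has positive area, so $g\ge g_0$. The class $a_\cc$ lies in the forward cone and $\Sigma$ has positive area for a taming form, so $b^+=1$ forces $\Sigma^2\le-1$. The adjunction inequality $2g-2\le\Sigma^2+\tilde K\cdot\Sigma$ now gives
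\[
\operatorname{ind}\Sigma\le2\Sigma^2-(2g-2)\le-2g\le-2g_0<-k,
\]
which is impossible.

By Proposition~\ref{pr:nakai}, the pair $(J_s,\psi_s)$ is therefore $\cc$-tame for all $s\notin Q$. It is $\cc$-tame for $s\in Q$ by construction. Proposition~\ref{pr:family} shows that $j$ is $(2g_0-1)$-connected. If $M$ is homotopy equivalent to a fake projective plane, then $g_0\ge3$ by Lemma~\ref{le:toledo}.
\end{proof}

\end{document}
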